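# Blast wind at arbitrary amplitude in a paraxial fluid of light

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the blast wave launched by a localized over-density in a two-dimensional fluid of light. We use the full nonlinear Schrödinger equation, quantum pressure included. We prove that a negative phase occurs for every amplitude and shape of the over-density, bound its onset time, and show that the mass missing from the rarefied region grows at least as a power of time. For circular blasts we determine the averaged late-time pressure inside the sound cone. It is an algebraic wake, whose strength differs from the excess mass by at most the blast energy. When the mass exceeds the energy, the negative phase never ends and the exponential Friedlander law fails at late times. In one dimension the term responsible for this wake is absent.

## Introduction

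The pressure behind a blast front usually falls below its ambient value. This negative phase is commonly fitted with the Friedlander waveform $P_s e^{-t/t^*}(1-t/t^*)$ [1]. For weak disturbances it is explained by linear acoustics: a cylindrical pulse leaves an algebraic wake, while a plane pulse leaves none [2,3]. That explanation does not cover an over-density comparable to the background.

Dispersive shocks have been studied in condensates [4] and in nonlinear optics [5], and modulation theory describes them quantitatively in one dimension [6,7]. Abuzarli *et al.* [8] produced blast waves in a fluid of light with an over-density of about three times the background. They observed a negative phase in 2D but not in 1D, and fitted the 2D signal with the Friedlander form (see also the review [9]). The rigorous 2D results closest to this problem concern small waves [10], the weakly nonlinear regime over a finite time [11], and the tails of linear waves [12]. We know of no proof that a strong blast in this fluid must have a negative phase, and of no derivation of its late-time form.

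In this letter we supply both, without assuming that the blast is weak. We first write the dynamics as a wave equation with a positive stress and state the results. We then treat the density and the static pressure, and compare 1D with 2D. Finally, the velocity and the dynamic pressure fix the strength of the wake.

## Theoretical Model

We consider a lossless Kerr medium with a uniform background. In the units of Ref. [8], where the healing length and the speed of sound equal 1, the field obeys

$$i\partial_t\psi=-\tfrac12\Delta\psi+(|\psi|^2-1)\psi .\tag{1}$$

The density is $\rho=|\psi|^2=1+n$, and the differential pressure is

$$\delta P=\tfrac12(\rho^2-1)=n+\tfrac12n^2 .$$

A *blast* is the solution with $\psi(x,0)=\sqrt{1+n_0(x)}$, where $n_0\ge0$ is a nonzero Schwartz function. This solution is global [13]. Moreover $\psi-1$ remains a Schwartz function, by the estimate of Ref. [14] for derivatives and Gronwall's inequality for weights. All integrations by parts below are therefore legitimate.

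With $r=|x|$, the conserved excess mass and energy, and the initial size, are

$$M=\int n\,dx,\qquad E=\frac12\int\big(|\nabla\psi|^2+n^2\big)dx,\qquad \ell^2=1+\frac1M\int r^2n_0\,dx .$$

The current $j=\operatorname{Im}(\bar\psi\nabla\psi)$ satisfies

$$n_t+\operatorname{div}j=0,\qquad j_t+\nabla\big(n-\tfrac14\Delta n\big)+\operatorname{div}\Sigma=0,\tag{2}$$

where

$$\Sigma_{ik}=K_{ik}+\tfrac12n^2\delta_{ik},\qquad K_{ik}=\operatorname{Re}(\partial_i\bar\psi\,\partial_k\psi).$$

The matrix $\Sigma$ is positive semidefinite, and in 2D $\int\operatorname{tr}\Sigma\,dx=2E$. Eliminating $j$ gives

$$n_{tt}-\Delta n+\tfrac14\Delta^2n=\partial_i\partial_k\Sigma_{ik},\qquad n_t(x,0)=0.\tag{3}$$

This is the analogue of Lighthill's equation [15], and its travelling-wave form was used by Gravejat [16]. Exploiting the sign of the nonlinear stress is an idea of Sideris [17].

We use two consequences of Eq. (3). First, for any smooth $G(x)$ of polynomial growth,

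$$\frac{d^2}{dt^2}\int Gn\,dx=\int\Big[n\big(\Delta G-\tfrac14\Delta^2G\big)+\nabla^2G:\Sigma\Big]dx,\tag{4}$$

where $\nabla^2G$ is the Hessian matrix.

Second, each Fourier mode of $n$ is an oscillator of frequency $\sqrt{k^2+k^4/4}\ge|k|$, driven by a force of modulus at most $2Ek^2$. Duhamel's formula gives

$$|\hat n(k,t)|\le M+2E|k|t .\tag{5}$$

## Shock waves and blast wind

We measure the negative phase by the missing mass

$$N(t)=\int\max(-n,0)\,dx .$$

**Theorem 1 (negative phase).** *Consider any blast in two dimensions.*

*(a) The pressure falls below its ambient value somewhere, at a time $t\le\ell\,e^{2+E/M}$.*

*(b) For each $\kappa>0$ there are $\beta\in(0,\frac12)$ and $c,C>0$, depending only on $\kappa$, such that $E\le\kappa M$ implies*

$$\max_{t\le T}N(t)\ \ge\ M\Big[c\,\min\big(T/\ell,\;T^{2/3}\big)^{\beta}-C\Big]\qquad\text{for all }T\ge\ell.\tag{6}$$

*Any $\beta<\frac12$ can be used if $\kappa$ is small enough.*

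*Both statements also hold for the blurred density $1+G*n$, where $G$ is any Schwartz probability density and $\ell$ is computed from $G*n_0$.*

The missing mass thus eventually exceeds any multiple of the injected mass. The constants do not depend on $\ell$ or on the blurring, so the effect is not an artefact of dispersive ripples. As $E/M\to0$, the late-time exponent $2\beta/3$ approaches $1/3$. This is the rate expected from a linear wake cut off by a front of width $t^{1/3}$.

To describe the waveform we set $\mathbf s=x/t$ and $s=|\mathbf s|$, and average over logarithmic time. Take windows $[T_m,T_m']$ with $T_m\to\infty$ and $T_m'/T_m\to\infty$, and put

$$\langle F\rangle=\lim_{m\to\infty}\frac1{\ln(T_m'/T_m)}\int_{T_m}^{T_m'}F(t)\,\frac{dt}t .$$

Every sequence of windows has a subsequence along which all the averages used below exist, and we work along such a subsequence. For a smooth aperture function $\chi(\mathbf s)$ with compact support in the sound cone $s<1$, define

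$$\mathcal P[\chi]=\Big\langle\int\chi(x/t)\,\delta P\,dx\Big\rangle,\qquad \mathcal A[\chi]=\int\frac{\chi(\mathbf s)\,d\mathbf s}{2\pi(1-s^2)^{3/2}} .$$

**Theorem 2 (waveform).** *Consider any blast in two dimensions.*

*(a) If $\chi\ge0$ is radial and vanishes for $s<b$, with $0<b<1$, then*

$$\mathcal P[\chi]\le-\big(M-2E/b^2\big)\,\mathcal A[\chi].\tag{7}$$

*(b) If $n_0$ is radial, there are constants $Q$ and $K_0\ge0$ such that, for every $\chi$,*

$$\mathcal P[\chi]=-Q\,\mathcal A[\chi]-K_0\,\chi(0),\qquad |Q-M|\le E.\tag{8}$$

The constants may depend on the subsequence, but the bounds do not. The term $K_0$ is the kinetic energy, if any, that stays near the axis. Away from the axis, Eq. (8) says that on average

$$\delta P(r,t)\simeq-\frac{Q}{2\pi}\,\frac{t}{(t^2-r^2)^{3/2}},\qquad 0<r<t.\tag{9}$$

The linear profile [2] therefore survives at any amplitude, and the nonlinearity only changes its strength.

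Suppose that a radial blast has $M>E$, and fix a nonzero $\chi\ge0$. Then there is a $\Lambda$ such that the average pressure through $\chi$ is negative on *every* sufficiently late window $[T,\Lambda T]$. Otherwise a sequence of exceptional windows would contradict Eq. (8). Likewise, $\delta P$ cannot be $o(t^{-2})$ uniformly in any cone $r\le bt$, however narrow. This excludes an exponential return to ambient pressure.

For the Gaussian $n_0=\rho_1e^{-2r^2/w_1^2}$ used to model the experiment [8], the bound $|\nabla\psi|^2\le|\nabla n_0|^2/4n_0$ at $t=0$ gives

$$E/M\le\rho_1/4+1/w_1^2 .$$

For the quoted value $\rho_1\approx3$, the condition $M>E$ holds as soon as $w_1>2$. The quoted parameters give $w_1\approx5.5$ at the observed onset of the negative phase.

## Density

Convolution with a probability density preserves Eq. (3), the positivity of $\Sigma$, and the values of $\int n$ and $\int\operatorname{tr}\Sigma$. The proofs in this section use nothing else, so they also apply to the blurred density.

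**Proof of Theorem 1(a).** We combine the variance identity [18] with a Morawetz-type weight [19]. Suppose that $n\ge0$ up to time $t$. Put $f=\sqrt{1+r^2}$ and $Y=M^{-1}\int fn\,dx$.

Equation (4) with $G=f^2$ and the Cauchy–Schwarz inequality give

$$Y^2\le\frac1M\int f^2n\,dx=\ell^2+2(1+E/M)\,t^2.\tag{10}$$

The function $f$ is convex, and

$$\Delta f=f^{-1}+f^{-3},\qquad \Delta^2f=f^{-3}+6f^{-5}-15f^{-7}\le\tfrac85f^{-3}.$$

Equation (4) with $G=f$ therefore gives

$$Y''\ge\frac1M\int\frac nf\,dx\ge\frac1Y .$$

Since $Y'(0)=0$, it follows that $Y'^2\ge2\ln(Y/Y(0))$. Thus $Z=Y^2$ satisfies

$$Z''\ge2+2\ln\big(Z/Z(0)\big).$$

In particular $Z\ge Z(0)+t^2$. As $Z(0)\le\ell^2$, we obtain $Z''\ge2+2\ln(1+t^2/\ell^2)$. Integrating twice, with $\vartheta=t/\ell\ge1$,

$$Z/\ell^2\ge(\vartheta^2-1)\ln(1+\vartheta^2)-2\vartheta^2+4\vartheta\arctan\vartheta>1+2\vartheta^2(\ln\vartheta-1).$$

This contradicts Eq. (10) at $\vartheta=e^{2+E/M}$. ∎

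For part (b) we test Eq. (3) against a free wave that is almost convex. For $a>0$ and $t\ge0$, set $z=t-ia$ and

$$w(x,t)=-\frac1{\beta(1-\beta)}\operatorname{Im}\Big[e^{i\eta}\int_0^{2\pi}(z-r\cos\theta)^{1-\beta}\,\frac{d\theta}{2\pi}\Big].\tag{11}$$

This is an average of plane waves, so $w_{tt}=\Delta w$.

**Lemma 1.** *For each $\varepsilon>0$ there are $\beta\in(0,\frac12)$ and $\eta\in(0,\frac\pi4]$ such that, for all $a$, $t$ and $x$,*

$$\nabla^2w\ge-\varepsilon\sin\eta\;|z|^{-1-\beta}\,\mathrm{Id}.\tag{12}$$

*For any prescribed $\beta\in(0,\frac12)$, Eq. (12) holds with some $\eta\in(0,\frac\pi4]$ and some finite $\varepsilon$. Moreover, with $R=|z|+r$, the derivatives of order $p$ satisfy*

$$|\partial^pw|\le CR^{1-\beta-p}\quad(p=0,1),\qquad |\partial^pw|\le CR^{-1/2}|z-r|^{3/2-\beta-p}\quad(p=2,3,4).\tag{13}$$

The proof is in the Supplemental Materials.

**Proof of Theorem 1(b).** Apply Lemma 1 with $\varepsilon\le1/(12\kappa)$ and $a=\max(\ell,T^{1/3})\le T$. Let $\zeta$ be a smooth cutoff with $0\le\zeta\le1$, equal to 1 on $[0,\frac12]$ and to 0 beyond 1. Testing Eq. (3) against $W=\zeta(t/T)\,\zeta(r/4T)\,w$ gives

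$$\iint n\big(W_{tt}-\Delta W+\tfrac14\Delta^2W\big)=-\int W_t(x,0)\,n_0\,dx+\iint\nabla^2W:\Sigma.\tag{14}$$

We estimate the three terms in turn.

*Initial term.* At $t=0$, the argument of $e^{i\eta}(z-r\cos\theta)^{-\beta}$ lies between $\eta$ and $\eta+\pi\beta\le\pi-\eta$. Hence

$$-w_t(x,0)\ge\beta^{-1}\sin\eta\,(a^2+r^2)^{-\beta/2}.$$

At least three quarters of the initial mass lies in $r\le2\ell\le2a$, and $\frac34\,5^{-1/4}>\frac12$. The initial term is therefore at least $\frac12M\Gamma$, where $\Gamma=\beta^{-1}a^{-\beta}\sin\eta$.

*Stress term.* The spatial cutoff varies only for $2T\le r\le4T$, where $|z-r|\ge T$. By Eq. (13) it changes the Hessian by $O(T^{-1-\beta})$. We also have

$$\int_0^\infty|z|^{-1-\beta}dt\le a^{-\beta}(1+1/\beta)\le\tfrac32a^{-\beta}/\beta .$$

By Eq. (12), the stress term is at least

$$-3\varepsilon E\Gamma-CET^{-\beta}\ \ge\ -\tfrac14M\Gamma-CET^{-\beta}.$$

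*Left side.* Using $w_{tt}=\Delta w$, Eq. (13) and $|z-r|\ge a$,

$$\big|W_{tt}-\Delta W+\tfrac14\Delta^2W\big|\le CT^{-1-\beta}+Ct^{-1/2}a^{-5/2-\beta}.$$

The integral of this bound over $[0,T]$ is at most $CT^{-\beta}$, because $a\ge T^{1/3}$ and $\beta<\frac12$.

Since $\int|n|\,dx=M+2N$, Eq. (14) now yields

$$CT^{-\beta}\max_{t\le T}\,(M+2N)\ge\tfrac14M\Gamma-CET^{-\beta}.$$

With $E\le\kappa M$ and $T/a=\min(T/\ell,T^{2/3})$, this is Eq. (6). The statement on small $\kappa$ follows from the second assertion of Lemma 1. ∎

The same proof, with $a=\ell$ and no $\Delta^2$ term, applies to the Euler model obtained by dropping the quantum pressure. It covers every weak solution that conserves $M$ and whose energy does not increase.

In 1D that model behaves differently. The Riemann invariants $2\sqrt\rho\pm v$ are at least 2 initially and are transported along characteristics. Hence $N=0$ as long as the flow is smooth, which for a weak bump is an arbitrarily large multiple of $\ell$.

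## Static pressure

We first derive an exact relation between averages. Let $g(\mathbf s)$ be smooth and equal to $c_1\ln s+c_2$ for large $s$. Define

$$Lg=\Delta g-s_is_k\,\partial_i\partial_kg .$$

Then

$$\Big\langle\int\big[n\,(Lg)(x/t)+(\nabla^2g)(x/t):\Sigma\big]dx\Big\rangle=0.\tag{15}$$

To prove this, note that Eq. (5) bounds $\int h(x/T)\,n(x,t)\,dx$ uniformly in $0\le t\le T$, for each $h\in C_c^\infty$. The function $\Delta g$ has compact support and $\nabla^2g$ is bounded. Equation (4) with $G=g(x/T)$ therefore has a right side $O(T^{-2})$ for $t\le T$. Integrating from $t=0$,

$$\int g(x/T)\,n(x,T)\,dx=O(1),\qquad T\int g(x/T)\,n_t(x,T)\,dx=O(1).$$

The same bounds hold for $g-\mathbf s\cdot\nabla g$, which has the same form as $g$.

Now take $W=t\,g(x/t)$, so that $W_t=g-\mathbf s\cdot\nabla g$. The quantity

$$B(t)=\int(Wn_t-W_tn)\,dx$$

is bounded by the estimates just obtained. By Eq. (3), $tB'(t)$ equals the integral in Eq. (15) up to $O(t^{-2})$. Since $B$ is bounded, $\langle tB'\rangle=0$, which proves Eq. (15).

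The geometry enters through one fact: in 2D, $L(\ln s)=1$. This brings the conserved mass $M$ into Eq. (15).

Let $\chi$ be radial, with $\mathcal A[\chi]=1$. Define

$$V(s)=\sqrt{1-s^2}\int_s^1\frac{s'\chi(s')\,ds'}{(1-s'^2)^{3/2}}\quad(s<1),\qquad V(s)=0\quad(s\ge1),$$

and choose a radial $g$ with $g'=(1-V)/s$. Since $V(0)=1$, the function $g$ is smooth. Direct differentiation gives

$$\Delta g=\frac{V+\chi}{1-s^2},\qquad Lg=1+\chi,$$

where $\Delta g=0$ for $s\ge1$. Equation (15) becomes the sum rule

$$\mathcal P[\chi]=-M-\Big\langle\int\Big[\nabla^2g:K+\frac{V+s^2\chi}{1-s^2}\,\frac{n^2}2\Big]dx\Big\rangle.\tag{16}$$

**Proof of Theorem 2(a).** We may normalize $\mathcal A[\chi]=1$. For $\chi\ge0$, the $n^2$ term in the bracket is nonnegative, $\Delta g\ge0$ and $0\le V\le1$. The eigenvalues of $\nabla^2g$ are $(1-V)/s^2$ and $\Delta g-(1-V)/s^2$.

For $s\le b$ we have $1-V=1-\sqrt{1-s^2}\le s^2$. Hence $(1-V)/s^2\le b^{-2}$ everywhere, and $\nabla^2g\ge-b^{-2}\,\mathrm{Id}$. Since $\int\operatorname{tr}K\,dx\le2E$, Eq. (7) follows. ∎

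**Comparison with 1D.** Equations (3)–(5) also hold in 1D, as does the proof of Eq. (15) whenever $g''$ has compact support. In this case $Lg=(1-s^2)g''$. Choosing $g''=\chi/(1-s^2)$ gives

$$\mathcal P_{\rm 1D}[\chi]=-\Big\langle\int\frac{\chi}{1-s^2}\Big(|\psi_x|^2+\tfrac12s^2n^2\Big)dx\Big\rangle.\tag{17}$$

No term proportional to $M$ appears. In 1D, an averaged pressure deficit can exist only where a finite part of the energy travels below the speed of sound, as in a dark soliton. We now show that the circular wake in 2D occupies a region that carries no energy in the limit.

## Velocity

From here on the blast is radial. Put $u=\sqrt\rho$. Since $|u-1|\le|n|$, Strauss's argument [20] gives

$$(u-1)^2\le2\int_r^\infty|u-1|\,|u_r|\,dr'\le\frac E{\pi r}.\tag{18}$$

On any ring $s_1t\le r\le s_2t$ with $s_1>0$, we thus have $n=O(t^{-1/2})$. The radial velocity $v=j/\rho$ is smooth there at late times.

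To a quantity $F(x,t)$ we associate the measure $[F]$ in the variable $s$, defined by

$$\int h\,d[F]=\Big\langle\int h(r/t)\,F\,dx\Big\rangle .$$

On $s\ge0$ we define $\Pi=[|\psi_r|^2]$, $\sigma=[n^2/2]$ and $e=\Pi/2+\sigma$. The total mass of $e$ is at most $E$. On $s>0$, the measures $[v^2]$, $[u_r^2]$ and $[nv]$ are finite, and Eq. (18) gives $\Pi=[v^2]+[u_r^2]$.

**Lemma 2.** *The measure $e$ vanishes on $0<s<1$. On $s\ge1$ one has $e\le\Pi\le s\,e$.*

This is a minimal-velocity statement, in the spirit of the propagation estimates of scattering theory [21].

**Proof.** Throughout, $h\in C_c^\infty(0,\infty)$ is evaluated at $r/t$. The radial equations of motion are

$$j_t+\partial_r\big(n-\tfrac14\Delta n+|\psi_r|^2+\tfrac12n^2\big)+\frac{|\psi_r|^2}r=0,\tag{19}$$

$$v_t+\partial_r\Big(\tfrac12v^2+n-\frac{\Delta u}{2u}\Big)=0.\tag{20}$$

*Step 1: equipartition.* Let $X=r^{-1}\int_0^rn\,r'dr'$, so that $X_t=-j$. The Supplemental Materials show that $J=\int hXj\,dx$ satisfies

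$$J=O(t^{2/3}),\qquad J'=\int h\big(n^2+\tfrac14n_r^2-j^2\big)dx+O(t^{-1/3}).\tag{21}$$

The first estimate implies $\langle J'\rangle=0$, after one integration by parts in time. Since $\frac14n_r^2=\rho u_r^2$ and $\rho\to1$ on the support of $h$,

$$[v^2]=[n^2]+[u_r^2]\qquad\text{on }s>0.\tag{22}$$

It follows that, on $s>0$,

$$e=[v^2]\le\Pi,\qquad |[nv]|\le\tfrac12\big([n^2]+[v^2]\big)\le e .$$

*Step 2: momentum balance.* Subtract Eq. (20) from Eq. (19), and use $\Delta u/2u=\frac14\Delta\ln\rho+u_r^2/2\rho$. This gives

$$(nv)_t+\partial_r\big(|\psi_r|^2+\mathcal L+\Delta F\big)+\frac{|\psi_r|^2}r=0,$$

where

$$\mathcal L=\tfrac12\big(n^2-v^2+u_r^2/\rho\big),\qquad F=\tfrac14(\ln\rho-n)=O(n^2).$$

Multiply by $h$ and integrate over the plane. Moving the Laplacian off $F$, we obtain

$$t\frac d{dt}\int h\,nv\,dx=\int h'\big(|\psi_r|^2-s\,nv\big)dx+\int\Big(h'+\frac hs\Big)\mathcal L\,dx+O(t^{-2}).$$

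The left side averages to zero because $\int h\,nv\,dx$ is bounded. Also $[\mathcal L]=0$ by Eq. (22). Therefore $\Pi-s[nv]$ is a constant multiple of $ds$ on $s>0$.

The constant is zero, because $\Pi/s-[nv]$ is a finite measure on $s\ge1$ and $ds/s$ is not. Combining this with Step 1,

$$e\le\Pi=s\,[nv]\le s\,e\qquad\text{on }s>0 .$$

For $s<1$ this forces $e=0$. ∎

## Dynamic pressure

The measure $\Pi$ is the radial momentum flux, that is, twice the dynamic pressure plus its quantum counterpart. It determines the strength of the wake.

**Proof of Theorem 2(b).** Since $\delta P$ is radial, we may replace $\chi$ by its angular average. By linearity we may assume $\mathcal A[\chi]=1$.

In Eq. (16) we now have $\nabla^2g:K=g''|\psi_r|^2$. The weights multiplying $|\psi_r|^2$ and $n^2/2$ are continuous and vanish at infinity, so the averages are integrals against $\Pi$ and $\sigma$. By Lemma 2, only two regions contribute:

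- At $s=0$, $g''=\frac12(1+\chi(0))$ and the weight of $\sigma$ is 1.
- For $s\ge1$, $g''=-1/s^2$ and the weight of $\sigma$ is 0.

Writing $K_0=\frac12\Pi(\{0\})$, we obtain $\mathcal P[\chi]=-Q-K_0\chi(0)$ with

$$Q=M+e(\{0\})-\int_{s\ge1}\frac{d\Pi}{s^2}.\tag{23}$$

By Lemma 2, the last integral lies between 0 and $e([1,\infty))$. Since $e$ has total mass at most $E$, we conclude that $|Q-M|\le E$. ∎

Equation (23) has a direct interpretation. Because $\Pi/s^2=[nv]/s$, the last term is the outgoing wave momentum divided by its speed, which is the mass carried away by the waves. The wake is set by the mass that remains. If all the energy leaves at the speed of sound, then $\Pi=e$ and $Q=M-E$ exactly.

## Conclusion

The negative phase seen in Ref. [8] is a property of every two-dimensional blast governed by Eq. (1). It starts before an explicit time, and the missing mass grows at least as a power of time. For circular blasts the late-time pressure is the algebraic wake (9), with strength given by Eq. (23). The Friedlander form can serve as a fit over a finite interval, but for $M>E$ it is not the late-time law.

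These results have limits. The waveform is proved for logarithmic time averages through apertures that widen with time, not pointwise on the axis. We do not determine the sign of $Q$ when $E\ge M$. Without circular symmetry we obtain only the inequality (7), since subsonic solitary waves [22] could then carry energy inside the cone. Absorption, saturation and the finite width of the background are not included. A wide, weakly absorbed background beam would allow Eq. (23) to be tested, since intensity and phase images give access to each of its terms.

## Supplemental Materials

**Derivative bounds in Lemma 1.** For a polynomial $q$, put

$$I_\gamma[q]=\frac1\pi\int_{-1}^1\frac{q(y)\,(z-ry)^{-\gamma}}{\sqrt{1-y^2}}\,dy,\qquad \arg(z-ry)\in[-\pi,0].$$

In the radial and tangential frame, each derivative of $w$ of order $p$ is a constant multiple of some $\operatorname{Im}(e^{i\eta}I_{p-1+\beta}[q])$. The eigenvalues of $\nabla^2w$ are $\operatorname{Im}(e^{i\eta}I_{1+\beta}[q])$, with $q=y^2$ and $q=1-y^2$.

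Since $\operatorname{Im}z<0$, the path can be moved to the semicircle $y=e^{i\varphi}$, $0\le\varphi\le\pi$. On this path,

$$|z-ry|\ge c\,\big(|z-r|+R\varphi\big).\tag{S1}$$

Indeed, for $\varphi\le\pi/2$ the angle between $z-r$ and $r(1-y)$ is at most $3\pi/4$, and $R\le2(|z-r|+r)$. For $\varphi\ge\pi/2$, both $z$ and $-ry$ lie in the fourth quadrant.

The weight on the semicircle has modulus $(2\sin\varphi)^{-1/2}$. Integrating in $\varphi$ gives

$$|I_\gamma|\le CR^{-\gamma}\quad(\gamma<\tfrac12),\qquad |I_\gamma|\le CR^{-1/2}|z-r|^{1/2-\gamma}\quad(\gamma>\tfrac12).$$

This proves Eq. (13).

**Near-convexity in Lemma 1.** By homogeneity we take $|z|=1$. The semicircle formula extends the integrals to the endpoint $z=1$. Equation (S1) and dominated convergence give three facts for $0\le\beta<\frac12$.

(i) $I_{1+\beta}[1-y^2]$ is jointly continuous in $(\beta,z,r)$. So is $I_{1+\beta}[y^2]$, away from $z=r$.

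(ii) Both are $O(1/r)$ as $r\to\infty$, uniformly in $\beta$.

(iii) As $z-r\to0$, uniformly in $\beta$,

$$I_{1+\beta}[y^2]=c_\beta\,(z-r)^{-1/2-\beta}\big(1+o(1)\big),\qquad c_\beta=\frac1{\pi\sqrt2}\int_0^\infty\frac{d\lambda}{\sqrt\lambda\,(1+\lambda)^{1+\beta}}>0 .$$

To obtain (iii), rescale $1-y$ by $|z-r|$, pass to the limit, and rotate the resulting ray to the direction of $z-r$. In particular, near $z=r$ the argument of $I_{1+\beta}[y^2]$ lies within $o(1)$ of the interval $[0,\pi(\frac12+\beta)]$.

For a prescribed $\beta$, take $\eta=\frac\pi2(\frac12-\beta)$. By (iii), the radial eigenvalue is positive near $z=r$. By (i) and (ii), it is bounded elsewhere, and the tangential eigenvalue is bounded everywhere. Thus Eq. (12) holds with a finite $\varepsilon$.

For a prescribed $\varepsilon$, we start from $\beta=0$. With $S=\sqrt{z^2-r^2}$, on the branch equal to $z$ at $r=0$,

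$$I_1[1-y^2]=\frac1{z+S},\qquad I_1[y^2]=\frac z{S(z+S)} .$$

Wherever it is finite, each of these is either a positive real number or has positive imaginary part. For $\operatorname{Im}z<0$ this follows from the defining integral. For $z=1$ it follows from the formulas, with $S=-i\sqrt{r^2-1}$ when $r>1$.

Choose $r_\varepsilon$ so that $|I_1|\le\varepsilon/2$ for $r\ge r_\varepsilon$. Since $\operatorname{Im}I_1\ge0$, in that region

$$\operatorname{Im}(e^{i\eta}I_1)\ge-\tfrac12\varepsilon\sin\eta\qquad\text{for every }\eta\in(0,\tfrac\pi4].\tag{S2}$$

For $r\le r_\varepsilon$, compactness and (iii) show that $\arg I_1$ is bounded away from $\pi$. Fix $\eta\le\pi/4$ so that $\arg I_1\le\pi-\eta$ there. Then Eq. (S2) holds for all $r$.

Finally we let $\beta$ be small and positive. By (iii), there is a neighbourhood of $z=r$ on which the radial eigenvalue is positive for all $\beta\le\frac18$. By (i) and (ii), $I_{1+\beta}[y^2]\to I_1[y^2]$ uniformly outside this neighbourhood as $\beta\to0$, and $I_{1+\beta}[1-y^2]\to I_1[1-y^2]$ uniformly everywhere. Choose $\beta$ so that both differences are below $\frac12\varepsilon\sin\eta$. This proves Eq. (12). ∎

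**Proof of Eq. (21).** The Cauchy–Schwarz inequality gives $|X|\le\|n\|_2/(2\sqrt\pi)$. We also need a bound in $L^2$.

The vector field $X\,x/r$ has Fourier transform $-ik\hat n/k^2$. We split it at $|k|=t^{-2/3}$. The high-frequency part has $L^2$ norm at most $t^{2/3}\|n\|_2$. By Eq. (5), the low-frequency part is uniformly $O(t^{-1/3})$. The support of $h(r/t)$ has area $O(t^2)$, so on this support

$$\|X\|_2=O(t^{2/3}).$$

On the same set $j$ and $n_r$ are bounded in $L^2$, by Eq. (18) and conservation of energy. Hence $J=O(t^{2/3})$.

Using $X_t=-j$, $X_r+X/r=n$ and Eq. (19),

$$J'=-\int hj^2-\frac1t\int s\,h'Xj+\int\Big(hn+\frac{h'X}t\Big)\Big(n-\tfrac14\Delta n+|\psi_r|^2+\tfrac12n^2\Big)-\int\frac{hX|\psi_r|^2}r .$$

Integrating the $\Delta n$ terms by parts once produces the main terms of Eq. (21). The remaining terms are of three kinds:

- $t^{-1}\int h'X(n-sj)$ is $O(t^{-1/3})$, by the $L^2$ bound on $X$.
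- $\int hn\,(|\psi_r|^2+\frac12n^2)$ is $O(t^{-1/2})$, by Eq. (18).
- The terms $\frac1{4t}\int[h'n+\partial_r(h'X)]\,n_r$, $\frac1t\int h'X(|\psi_r|^2+\frac12n^2)$ and $\int hX|\psi_r|^2/r$ are $O(t^{-1})$, because $X$ is bounded and the energy is finite.

This proves Eq. (21). ∎
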